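\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\capac}{cap}

\title[A short proof of transience for HAT]{A Short Proof of Transience\\ in Harmonic Activation and Transport}
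\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harmonic activation and transport (HAT) is a Markov chain on the $n$-element subsets of $\Z^d$, in which an element chosen by harmonic measure performs a random walk until it meets the others. Calvert proved that, for $d\ge5$ and $n\ge4$, the set almost surely breaks into permanent groups of two or three elements that move apart at a nearly diffusive rate. In particular, HAT is transient.

We give a short proof of the full result. A compactness argument shows that such groups form with a probability that is bounded below over all initial sets. The same statement, applied to sets of two or three elements, supplies a renewal structure for their motion. One total variation estimate then shows that the groups can avoid interacting forever.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

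\section{Introduction}

Harmonic activation and transport (HAT) was introduced by Calvert, Ganguly, and Hammond \cite{CGH}. Like diffusion-limited aggregation \cite{WS}, it is driven by harmonic measure, but it relocates elements instead of adding them. In the plane, HAT viewed up to translation has a stationary distribution for any number of elements \cite{CGH}. Calvert \cite{Cal} showed that, in five or more dimensions, four elements are already enough for transience, and he determined how the set comes apart. Transitions of this kind are studied further in \cite{Cal2}. Our purpose is to give a simpler proof of the main theorem of \cite{Cal}.

Let $d\ge3$. We write $\P_x$ for the law of simple random walk $(S_j)_{j\ge0}$ in $\Z^d$ started at $x$, and we set $\tau_A=\inf\{j\ge1:S_j\in A\}$. For a finite nonempty set $A$ and $x\in A$, the escape probability, capacity, and harmonic measure are
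\[
\esc_A(x)=\P_x(\tau_A=\infty),\qquad \capac(A)=\sum_{x\in A}\esc_A(x),\qquad \H_A(x)=\frac{\esc_A(x)}{\capac(A)}.
\]
Equivalently, $\H_A$ is the conditional hitting distribution of $A$ from infinity \cite[Chapter~2]{Law}. A \emph{configuration} is a finite subset of $\Z^d$ with at least two elements, and $\Conf_{d,n}$ is the set of those with exactly $n$.

\begin{definition}[HAT]
From a configuration $U$, HAT selects the \emph{move} $(x,y)$, where $x\in U$, with probability
\[
p_U(x,y)=\H_U(x)\,\P_x(S_{\tau-1}=y\mid\tau<\infty),\qquad \tau=\tau_{U\setminus\{x\}},
\]
and passes to $(U\setminus\{x\})\cup\{y\}$. We denote the chain by $(U_t)_{t\ge0}$ and its law from $V$ by $\PP_V$.
\end{definition}

We say that $x$ is \emph{activated} and then \emph{transported} to $y$. The site $y$ lies outside $U\setminus\{x\}$ and is adjacent to it. Thus the number of elements never changes.

\begin{theorem}[Transience; Theorem 2 of \cite{Cal}]\label{trans}
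Let $d\ge5$ and $n\ge4$. From every $V\in\Conf_{d,n}$, almost surely $\diam(U_t)\to\infty$. Hence every state of HAT is transient, even when translates are identified.
\end{theorem}

This follows from a description of the long-term behavior, for which we use the terminology of \cite{Cal}. Partitions are ordered tuples. For a tuple $\A=(A^1,\dots,A^k)$ of finite sets, put
\[
\sep(\A)=\min_{i\ne j}\dist(A^i,A^j),\qquad D(\A)=\max_i\diam(A^i),
\]
with $\sep(\A)=\infty$ if $k=1$.

\begin{definition}[Natural partitioning]
A partition $\UU_s$ of $U_s$ determines partitions $\UU_t$ of $U_t$ for all $t\ge s$: when the move $(x,y)$ occurs, $y$ takes the place of $x$ in its part. We call $(\UU_t)_{t\ge s}$ the natural partitioning.
\end{definition}

\begin{definition}[DOT clustering]
An $(a,b)$ dimer-or-trimer (DOT) clustering of a configuration $U$ is a partition $(A^1,\dots,A^k)$ of $U$, with $k\ge2$, such that for every $i$,
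\[
|A^i|\in\{2,3\},\qquad \dist(A^i,U\setminus A^i)\ge a,\qquad \diam(A^i)\le b\log\dist(A^i,U\setminus A^i).
\]
\end{definition}

\begin{theorem}[Breakup into dimers and trimers; Theorem 3 of \cite{Cal}]\label{fate}
Let $d\ge5$ and $n\ge4$. There is $b=b(d,n)>0$ for which the following holds for all $V\in\Conf_{d,n}$, $\delta\in(0,\frac12)$, and $a>0$. Almost surely under $\PP_V$, there are a finite time $\theta$ and an $(a,b)$ DOT clustering $\UU_\theta$ of $U_\theta$ whose natural partitioning $\UU_t$ is a $\big((t-\theta)^{1/2-\delta},b\big)$ DOT clustering of $U_t$ for every $t>\theta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{trans}]
For $t>\theta$, we have $\diam(U_t)\ge\sep(\UU_t)\ge(t-\theta)^{1/2-\delta}$.
\end{proof}

We also recover the statement that dimers and trimers form uniformly over initial configurations. A \emph{reference set} is a translate of $\{o,e_1\}$ or $\{o,e_1,2e_1\}$, and a \emph{reference tuple} is a tuple of reference sets. Let $\RR_a$ be the set of configurations that have a partition into one or more reference sets with separation at least $a$.

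\begin{theorem}[Uniform formation]\label{form}
Let $d\ge3$, $n\ge2$, and $a>0$. There are an integer $N\ge1$ and a number $p>0$, depending only on $a$, $d$, and $n$, such that
\[
\PP_V(U_N\in\RR_a)\ge p,\qquad V\in\Conf_{d,n}.
\]
\end{theorem}

When $n\ge4$ and $a\ge e^2$, such a partition is an $(a,1)$ DOT clustering, so Theorem~\ref{form} contains Theorem~5 of \cite{Cal}.

\subsection*{Relation to the original proof}
We take several ideas from \cite{Cal}, though none of its results. They are the intracluster chain, in which clusters ignore one another; the random walks obtained by observing that chain at reference tuples; and the elementary moves of Section~\ref{sec form}. The simplification has three sources.

First, it is observed in \cite[Section~10]{Cal} that $\RR_a$ is easy to reach if the probability may depend on $V$. That dependence is removed there by the analysis of three algorithms, using harmonic measure estimates and a lemma on the connectivity of boundaries. We show that the easy statement implies the uniform one. A sequence of counterexamples splits, along a subsequence, into fixed pieces that recede from one another, and the easy statement applies to each piece. This is a finite version of the concentration-compactness idea \cite{Lio}. Decompositions into distant clusters also play a central role in \cite{CGH}.

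Second, we use Theorem~\ref{form} again, with $n=2$ and $n=3$, to control the return times to reference tuples. We also compare the two chains in total variation, whereas \cite{Cal} bounds the ratio of their transition probabilities. As a result, we need no lower bounds on individual transition probabilities of dimers and trimers, and no numerical values of Green's function.

Third, the classical rate-of-escape argument of Dvoretzky and Erd\H{o}s \cite{DE} takes the place of the multiscale analysis of separation. The irreducibility theorem of \cite{Cal} is not needed, and we do not reprove it.

\subsection*{Organization}
Section~\ref{sec fate} deduces Theorem~\ref{fate} from Theorem~\ref{form} and Proposition~\ref{persist}. Section~\ref{sec ihat} compares HAT with the intracluster chain. Sections~\ref{sec walk} and \ref{sec growth} prove Proposition~\ref{persist}. Section~\ref{sec form} proves Theorem~\ref{form} and depends only on Section~\ref{sec ihat}.

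\subsection*{Conventions}
The origin is $o$, the unit coordinate vectors are $e_1,\dots,e_d$, and $\|\cdot\|$ is the Euclidean norm. Positive constants $c$ and $C$ depend only on $d$ and $n$, and may change between occurrences. Let $\gamma=\P_o(\tau_{\{o\}}=\infty)>0$. We use two standard facts about simple random walk:
\begin{gather}
c\|x-y\|^{2-d}\le\P_x(\tau_{\{y\}}<\infty)\le C\|x-y\|^{2-d},\qquad x\ne y,\label{hit}\\
\gamma\le\capac(A)\le|A|,\qquad A\text{ finite and nonempty}.\label{cap}
\end{gather}
The first follows from the asymptotics of Green's function \cite[Theorem~4.3.1]{LL}, and the second from the monotonicity of capacity \cite[Section~2.2]{Law}.

\section{Proof of Theorem~\ref{fate}}\label{sec fate}

Given a constant $K$ and an integer $t\ge2$, let $\GG_t$ be the set of tuples $\A$ that satisfy
\[
\sep(\A)\ge\frac{\sqrt t}{(\log t)^3}\qquad\text{and}\qquad D(\A)\le K\log t.
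\]
The next proposition says that distant reference sets have a good chance of separating forever.

\begin{proposition}\label{persist}
Let $d\ge5$ and $n\ge4$. There are constants $K$, $T$, and $\alpha$, depending only on $d$ and $n$, such that if $\UU_0$ is a partition of $V\in\Conf_{d,n}$ into reference sets with $\sep(\UU_0)\ge\alpha$, then its natural partitioning satisfies
\[
\PP_V(\UU_t\in\GG_t\text{ for all }t\ge T)\ge\tfrac12.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{fate}]
Let $E$ be the event that, for some $s\ge0$, there is a partition of $U_s$ into parts of size two or three whose natural partitioning satisfies $\UU_{s+t}\in\GG_t$ for all $t\ge T$. Theorem~\ref{form} with $a=\alpha$, the Markov property, and Proposition~\ref{persist} show that $\PP_W(E)\ge p/2$ for every $W\in\Conf_{d,n}$. If a time shift of the trajectory belongs to $E$, then so does the trajectory itself. Hence
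\[
\PP_V(E\mid U_0,\dots,U_t)\ge\PP_{U_t}(E)\ge p/2.
\]
By L\'evy's zero--one law, the left-hand side converges almost surely to the indicator of $E$. Therefore $\PP_V(E)=1$.

Choose an integer $t_0\ge T$ such that
\[
\sqrt t/(\log t)^3\ge\max\{a,\,t^{1/2-\delta},\,t^{1/3}\},\qquad t\ge t_0.
\]
Take the least $s$ as in the definition of $E$, with a corresponding partition, and set $\theta=s+t_0$. The parts keep their sizes, and there are at least two of them because $n\ge4$. For $t\ge t_0$,
\[
\sep(\UU_{s+t})\ge\max\{a,\,(s+t-\theta)^{1/2-\delta}\},\qquad D(\UU_{s+t})\le K\log t\le3K\log\sep(\UU_{s+t}).
\]
The theorem follows with $b=3K$.
\end{proof}

\section{Intracluster HAT and its comparison with HAT}\label{sec ihat}

In this section, $d\ge3$ and $n\ge2$. We begin with a sufficient condition for a move to be possible. A \emph{ray} from $x$ is a set $\{x+je:j\ge0\}$ with $e\in\{\pm e_1,\dots,\pm e_d\}$.

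\begin{lemma}\label{ray}
Let $x$ belong to a configuration $U$, and let $y$ be adjacent to $U\setminus\{x\}$. If some ray from $x$ and some ray from $y$ avoid $U\setminus\{x\}$, then $p_U(x,y)>0$.
\end{lemma}

\begin{proof}
A walk from $x$ can follow the first ray to a distant point, from which it avoids $U$ forever with positive probability, by \eqref{hit}. So $\H_U(x)>0$. Alternatively, it can follow the first ray out of a box containing $U\cup\{y\}$, go around the box, follow the second ray inward to $y$, and step into $U\setminus\{x\}$. So the transport factor is also positive.
\end{proof}

The following chain was introduced in \cite[Section~4]{Cal}.

\begin{definition}[Intracluster HAT]
The states of intracluster HAT (IHAT) are tuples $\A=(A^1,\dots,A^k)$ of configurations, which may overlap. From $\A$, the chain selects $(i,x,y)$, where $x\in A^i$, with probability
\[
q_\A(i,x,y)=\frac{\capac(A^i)}{\sum_j\capac(A^j)}\,p_{A^i}(x,y),
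\]
and applies the move $(x,y)$ to the entry $A^i$. We denote the chain by $(\VV_t)_{t\ge0}$ and its law from $\A$ by $\QQ_\A$.
\end{definition}

We always take $\sum_i|A^i|=n$. By \eqref{cap},
\begin{equation}\label{qp}
q_\A(i,x,y)\ge\frac\gamma n\,p_{A^i}(x,y).
\end{equation}

If $\A$ is a partition of $U$, then the natural partitioning of HAT is updated by the same rule, except that $(i,x,y)$, where $x\in A^i$, has probability $p_U(x,y)$. The next lemma is our only estimate of the difference between the chains.

\begin{lemma}[One-step comparison]\label{compare}
There is $C_0=C_0(d,n)$ such that, if $\A$ is a partition of $U\in\Conf_{d,n}$ into parts with at least two elements each, then
\[
\sum_i\sum_{x\in A^i}\sum_y\big|p_U(x,y)-q_\A(i,x,y)\big|\le C_0\left(\frac{D(\A)}{\sep(\A)}\right)^{d-2}.
\]
\end{lemma}

\begin{proof}
If there is only one part, the sum vanishes. Otherwise, write $|\cdot|_1$ for the $\ell^1$ norm. By the triangle inequality, nonzero finite measures $\mu$ and $\nu$ satisfy
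\begin{equation}\label{norm}
\left|\frac{\mu}{|\mu|_1}-\frac{\nu}{|\nu|_1}\right|_1\le\frac{2|\mu-\nu|_1}{|\nu|_1}.
\end{equation}
By \eqref{hit}, a walk from $x\in A^i$ visits $U\setminus A^i$ with probability at most $\varepsilon=C\sep(\A)^{2-d}$. If it does not, then it visits $U$ and $A^i$ at exactly the same times.

The two chains choose $(i,x)$ by normalizing $\mu(i,x)=\esc_U(x)$ and $\nu(i,x)=\esc_{A^i}(x)$, respectively. Here $|\mu-\nu|_1\le n\varepsilon$, and $|\nu|_1\ge\gamma$ by \eqref{cap}.

Given $(i,x)$, they choose $y$ by normalizing $y\mapsto\P_x(\tau<\infty,\,S_{\tau-1}=y)$, with $\tau=\tau_{U\setminus\{x\}}$ and $\tau=\tau_{A^i\setminus\{x\}}$, respectively. These two measures are within $2\varepsilon$ in $\ell^1$. The second has mass at least $cD(\A)^{2-d}$, by \eqref{hit} applied to any other element of $A^i$.

Applying \eqref{norm} to both choices bounds the sum by $2n\varepsilon/\gamma+C\varepsilon D(\A)^{d-2}$. This suffices because $D(\A)\ge1$.
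\end{proof}

\section{Random walks that track the clusters}\label{sec walk}

Let $d\ge3$ and $n\ge4$, and start IHAT from a reference tuple $\A$ with entries of sizes $n_1,\dots,n_k$. Let $0=\xi_0<\xi_1<\cdots$ be the successive times at which $\VV_t$ is a reference tuple.

\begin{lemma}\label{tail}
For all $t\ge0$, we have $\QQ_\A(\xi_1>t)\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
A configuration of size two or three belongs to $\RR_1$ exactly when it is a reference set. Let $N_i$ and $p_i$ be given by Theorem~\ref{form} for $a=1$ and $n_i$ elements. Start IHAT from any tuple with sizes $n_1,\dots,n_k$. By \eqref{qp}, with probability at least $\prod_i(\gamma/n)^{N_i}p_i$, it spends $N_1$ steps on the first entry, then $N_2$ steps on the second, and so on, and leaves each entry as a reference set. The Markov property at multiples of $\sum_iN_i$ now gives the bound.
\end{proof}

Let $Z_m^i$ be the center of mass of the $i$th entry of $\VV_{\xi_m}$. Every site added to an entry is adjacent to a site already in it. Consequently,
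\begin{equation}\label{speed}
\|x-Z_m^i\|\le1+t-\xi_m\qquad\text{for all }t\ge\xi_m\text{ and }x\in\VV_t^i.
\end{equation}
For fixed $i\ne j$, set
\[
W_m=(Z_m^i-Z_m^j)-(Z_0^i-Z_0^j)\in\Z^d.
\]

\begin{lemma}\label{walk}
The pairs $(\xi_{m+1}-\xi_m,\,W_{m+1}-W_m)$ are independent and identically distributed, and their law depends on $\A$ only through $n_1,\dots,n_k$. The random walk $(W_m)$ is symmetric and irreducible on $\Z^d$, has finite variance, and satisfies $\QQ_\A(W_1=o)>0$.
\end{lemma}

\begin{proof}
IHAT commutes with translations of individual entries, and any two reference tuples with the given sizes differ by such translations. The first assertion therefore follows from the strong Markov property. The reflection $x\mapsto-x$, applied to every entry, commutes with IHAT, preserves the set of reference tuples, and negates $W_1$. This gives symmetry. By \eqref{speed}, $\|W_1\|\le2(1+\xi_1)$, so the variance is finite by Lemma~\ref{tail}.

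In a configuration of at most three elements, Lemma~\ref{ray} permits moving any $x$ to any site that lies outside the remaining set and is adjacent to it, because two elements cannot block $2d$ rays. A move $(x,x)$ gives $W_1=o$. Next, translate so that $A^i$ has endpoints $o$ and $(n_i-1)e_1$. Moving $o$ to $n_ie_1$ shifts $A^i$ by $e_1$. For $l\ge2$, moving the elements of $A^i$, in decreasing order of first coordinate, to $e_l,\dots,e_l+(n_i-1)e_1$ shifts $A^i$ by $e_l$. Thus $(W_m)$ can reach each $e_l$, and by symmetry it is irreducible.
\end{proof}

It follows that $(W_m)$ obeys the standard bound
\begin{equation}\label{heat}
\QQ_\A(W_m=w)\le Cm^{-d/2},\qquad m\ge1,\ w\in\Z^d;
\end{equation}
see \cite[Section~2.4]{LL}. Indeed, for some $m$ the law of $W_m$ charges all of $o,e_1,\dots,e_d$. The characteristic function of $W_1$ therefore has modulus at most $e^{-c\|u\|^2}$ at $u\in[-\pi,\pi]^d$, and Fourier inversion gives \eqref{heat}.

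The next lemma is a weak form of the Dvoretzky--Erd\H{o}s test \cite{DE} (see \cite{Kes} for general walks). We include the usual proof because we need uniformity in the starting point.

\begin{lemma}\label{escape}
As $M\to\infty$,
\[
\sup_{z\in\R^d}\QQ_\A\Big(\|z+W_m\|\le\frac{\sqrt m}{(\log m)^2}\text{ for some }m\ge M\Big)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, let $\beta$ be the probability that $\|z+W_m\|\le r$ for some $m\ge M$. Let $Y$ be the number of $m\ge M$ with $\|z+W_m\|\le2r$. By \eqref{heat},
\[
\EE[Y]\le Cr^dM^{1-d/2}.
\]
On the other hand, put $\sigma^2=\EE\|W_1\|^2$. Chebyshev's inequality gives $\QQ_\A(\|W_j\|\le r)\ge\frac12$ for $0\le j\le r^2/(2\sigma^2)$. The strong Markov property, at the first $m\ge M$ with $\|z+W_m\|\le r$, then gives $\EE[Y]\ge\beta r^2/(4\sigma^2)$. Hence
\[
\beta\le C\big(r/\sqrt M\big)^{d-2}.
\]
For large $l$, apply this with $M=2^l$ and $r=2^{(l+1)/2}/(l\log2)^2$. The inequality in the statement then holds for some $m\in[2^l,2^{l+1})$ with probability at most $Cl^{-2(d-2)}$. This bound is summable in $l$ and does not involve $z$.
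\end{proof}

\section{Separation under IHAT and under HAT}\label{sec growth}

We first prove the analogue of Proposition~\ref{persist} for IHAT.

\begin{proposition}\label{free}
Let $d\ge3$ and $n\ge4$. There is a choice of $K=K(d,n)$ for which
\[
\lim_{T\to\infty}\QQ_\A(\VV_t\in\GG_t\text{ for all }t\ge T)=1,
\]
uniformly over reference tuples $\A$ with $n$ elements in total.
\end{proposition}

\begin{proof}
There are finitely many choices of $n_1,\dots,n_k$, so we may fix one. By Lemma~\ref{tail}, we can choose $L>\EE[\xi_1]$ such that $\QQ_\A(\xi_1>L\log m)\le Cm^{-2}$ for all $m\ge1$. Let $F_M$ be the event that, for all $m\ge M$ and $i\ne j$,
\[
\xi_m\le Lm,\qquad \xi_{m+1}-\xi_m\le L\log m,\qquad \|Z_m^i-Z_m^j\|\ge\frac{\sqrt m}{(\log m)^2}.
\]
The strong law of large numbers, a union bound, and Lemma~\ref{escape} control these three conditions, respectively. They show that $\QQ_\A(F_M)\to1$ as $M\to\infty$. The convergence is uniform in $\A$ by Lemma~\ref{walk} and the supremum in Lemma~\ref{escape}.

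Suppose that $F_M$ occurs, with $M\ge3$, and that $t\ge LM$. Then $\xi_m\le t<\xi_{m+1}$ for some $m\ge M$, and $m\le t<L(m+1)$. By \eqref{speed}, each $\VV_t^i$ lies within distance $1+L\log m\le2L\log t$ of $Z_m^i$. Therefore
\[
D(\VV_t)\le4L\log t,\qquad \sep(\VV_t)\ge\frac{\sqrt{t/L-1}}{(\log t)^2}-4L\log t.
\]
If $M$ is large, these bounds imply $\VV_t\in\GG_t$ with $K=4L$.
\end{proof}

It remains to couple the two chains. This is the only step that uses $d\ge5$.

\begin{proof}[Proof of Proposition~\ref{persist}]
Take $K$ from Proposition~\ref{free}. For a partition in $\GG_t$, the bound of Lemma~\ref{compare} is at most
\[
\varepsilon_t=C_0\left(\frac{K(\log t)^4}{\sqrt t}\right)^{d-2},
\]
which is summable in $t$ because $d\ge5$. Choose an integer $T\ge2$ such that $\sum_{t\ge T}\varepsilon_t\le\frac18$ and such that
\[
G=\{\VV_t\in\GG_t\text{ for all }t\ge T\}
\]
has probability at least $\frac34$ from every reference tuple with $n$ elements.

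For $t<T$, each entry of $\VV_t$ lies within distance $t$ of its initial set. Thus $D(\VV_t)\le2T$, and $\sep(\VV_t)\ge\alpha-2T$ if $\sep(\VV_0)\ge\alpha$. Choose $\alpha>2T$ so large that
\[
TC_0\left(\frac{2T}{\alpha-2T}\right)^{d-2}\le\frac18.
\]

Now start the natural partitioning of HAT and the chain IHAT from $\UU_0=\VV_0$. While they agree, choose their triples $(i,x,y)$ by a maximal coupling; once they differ, let them evolve independently. By Lemma~\ref{compare}, they first differ at one of the times $1,\dots,T$ with probability at most $\frac18$. For $t\ge T$, the probability that $\VV_t\in\GG_t$ and that they first differ at time $t+1$ is at most $\varepsilon_t$. Hence, with probability at least $\frac34-\frac18-\frac18=\frac12$, the event $G$ occurs and $\UU_t=\VV_t$ for all $t$.
\end{proof}

\section{Proof of Theorem~\ref{form}}\label{sec form}

Fix $d\ge3$ and $a>0$. We first reach $\RR_a$ with no concern for uniformity, using the construction sketched in \cite[Section~10]{Cal}.

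\begin{lemma}\label{reach}
From every configuration $A$, some finite sequence of moves, each of positive probability, leads to $\RR_a$.
\end{lemma}

\begin{proof}
Left and right refer to the first coordinate. Let $m=|A|$, and let $w$ be a rightmost element of $A$. For $j=1,\dots,m-1$, take a leftmost element among those of $A\setminus\{w\}$ that have not yet moved, and move it to $w+je_1$. Lemma~\ref{ray} applies, with the leftward ray from this element and the rightward ray from $w+je_1$. The result is the segment $\{w,w+e_1,\dots,w+(m-1)e_1\}$.

For moves within the line containing this segment, Lemma~\ref{ray} applies with rays in direction $e_2$. So an adjacent pair can advance one unit to the right, whenever the site ahead is vacant, by moving its left element to that site. Let $J=\lfloor m/2\rfloor-1$. For $j=1,\dots,J$ in turn, advance the $j$th pair from the right by $(J+1-j)\lceil a\rceil$ units. Two or three elements stay behind, and the resulting configuration belongs to $\RR_a$.
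\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
Define
\[
h_N(V)=\PP_V(U_t\in\RR_a\text{ for some }t\le N).
\]
Every element of a configuration in $\RR_a$ has a neighbor in that configuration, so HAT stays put there with probability at least $1/(2d)$. Hence $\PP_V(U_N\in\RR_a)\ge(2d)^{-N}h_N(V)$, and it suffices to show that $\inf_{V\in\Conf_{d,n}}h_N(V)>0$ for some $N$.

Call a sequence $(V_j)$ in $\Conf_{d,n}$ \emph{stuck} if $h_N(V_j)\to0$ as $j\to\infty$ for every fixed $N$. If the infimum vanished for every $N$, then we could choose $V_j$ with $h_j(V_j)<1/j$. This sequence would be stuck, since $h_N$ is nondecreasing in $N$. We show that no stuck sequence exists.

Subsequences of stuck sequences are stuck. Moreover, because $h_{N+1}(V)\ge\PP_V(U_1=V')\,h_N(V')$,
\begin{equation}\label{inherit}
(V_j)\text{ is stuck and }\liminf_{j\to\infty}\PP_{V_j}(U_1=V_j')>0\quad\Longrightarrow\quad(V_j')\text{ is stuck}.
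\end{equation}

Say that $(V_j)$ \emph{splits into $k$ blocks} if there are fixed nonempty finite sets $A^1,\dots,A^k$ and points $z_j^i\in\Z^d$ such that
\[
V_j=\bigcup_{i=1}^k(z_j^i+A^i)\qquad\text{and}\qquad\lim_{j\to\infty}\|z_j^i-z_j^{i'}\|=\infty\quad\text{for }i\ne i'.
\]
Every sequence in $\Conf_{d,n}$ has a subsequence that splits. To see this, label the $n$ elements of each term, and pass to a subsequence along which the difference of any two labeled elements is either constant or tends to infinity in norm. Having constant difference is an equivalence relation, and its classes give the blocks.

Suppose that a stuck sequence exists. Among the stuck sequences that split, choose one with the least number $k$ of blocks. We may discard finitely many terms whenever convenient.

\emph{Case 1: some block is a singleton.} Let $x_j$ be the corresponding element of $V_j$. Its distance from the other elements tends to infinity, so $\esc_{V_j}(x_j)\to\gamma$ by \eqref{hit}. By \eqref{cap}, $\H_{V_j}(x_j)\ge\gamma/(2n)$ for large $j$. There are at most $2dn$ sites to which $x_j$ can be transported, so one of them, $y_j$, satisfies
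\[
p_{V_j}(x_j,y_j)\ge\frac{\gamma}{4dn^2}.
\]
By \eqref{inherit}, the sequence $V_j'=(V_j\setminus\{x_j\})\cup\{y_j\}$ is stuck. Each $y_j$ is adjacent to one of the other blocks. Along a subsequence, this block is the same, and so is the position of $y_j$ relative to it. That subsequence of $(V_j')$ splits into $k-1$ blocks, which contradicts minimality.

\emph{Case 2: every block has at least two elements.} Consider any move with $p_{A^i}(x,y)>0$. The partitions of $V_j$ into the sets $z_j^1+A^1,\dots,z_j^k+A^k$ have bounded diameters, and their separation tends to infinity (or is infinite, if $k=1$). Lemma~\ref{compare} and \eqref{qp} give
\[
\liminf_{j\to\infty}p_{V_j}(z_j^i+x,\,z_j^i+y)\ge\frac\gamma n\,p_{A^i}(x,y)>0.
\]
By \eqref{inherit}, applying this move to the block $A^i$ produces another stuck sequence, which splits into blocks of the same sizes. By Lemma~\ref{reach}, finitely many such moves bring every block into $\RR_a$. The blocks are eventually more than $a$ apart, so the resulting stuck sequence has $V_j\in\RR_a$ for all large $j$. But then $h_0(V_j)=1$ for all large $j$, a contradiction.
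\end{proof}

\end{document}
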